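\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Lo}{\mathcal L}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\title{A Short Proof of the Saturation Spectrum Theorem for Antichains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Griggs, Kalinowski, Leck, Roberts and Schmitz determined which integers occur as the size of a
maximal antichain of subsets of an $n$-set. We give a short proof of their theorem that needs no
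computer. The sizes near the Sperner bound are found by one count on a middle level and a
Mantel-type inequality for shadows. All smaller sizes come from an induction that joins two maximal
antichains on $n-1$ points: one gives the size approximately, and the other corrects the error.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $B_n$ be the lattice of subsets of $[n]=\{1,\dots,n\}$, and call the family $\binom{[n]}{j}$ of
its $j$-sets the $j$-th \emph{level}. An \emph{antichain} is a family of pairwise incomparable sets.
Throughout the paper,
\[h=\lfloor n/2\rfloor,\qquad k=\lceil n/2\rceil,\qquad N=\binom nh=\binom nk .\]
Sperner~\cite{Sperner} proved that no antichain in $B_n$ has more than $N$ members. An antichain is
\emph{maximal} if every subset of $[n]$ is comparable with one of its members, and \emph{flat} if it
lies in two consecutive levels. Maximality restricts the size: in $B_4$, for example, there are
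maximal antichains with $4$ and with $6$ members, but none with $5$.

\begin{question}\label{q:sizes}
What is the set $S(n)$ of sizes of maximal antichains in $B_n$?
\end{question}

Griggs, Kalinowski, Leck, Roberts and Schmitz~\cite{GKLRS} answered this question completely. Our
purpose is to give a simpler proof of their answer.

\subsection*{Related work}
The proof in~\cite{GKLRS} has three parts. The first determines the possible shadow sizes of small
uniform families. The second confines a large maximal antichain to three levels, using compression
when $n$ is odd, and replaces it by a flat one by gluing graphs. The third obtains the remaining
sizes by perturbing squashed flat antichains. It relies on results from~\cite{GHKLR}, and it uses
estimates for $n\ge200$, a computer for $20\le n\le199$, and additional constructions for $n\le19$.
The sequel~\cite{flat} replaces the third part by another elaborate construction, which proves the
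further result that almost all sizes are attained by flat antichains. Intervals resembling those in
Section~\ref{sec:shadows} also describe the possible edge numbers of line graphs~\cite{CLZ}.

\subsection*{Main results}
We write $[x,y]$ for the set of integers from $x$ to $y$. For $t\ge0$ let
\[I(t)=\left\{\binom a2+\binom b2+c\,:\,a\ge b\ge c\ge0,\ a+b\le t\right\}.\]

\begin{theorem}[\cite{GKLRS}]\label{thm:main}
Let $n\ge1$ and $1\le m\le N$.
\begin{enumerate}[(i)]
\item Suppose that $m>N-k^2$. Then $m\in S(n)$ if and only if $m=N-tl+x$ for some $l\in\{h,k\}$,
$t\in[0,k]$ and $x\in I(t)$. In this case some flat maximal antichain has size $m$, unless $n=5$ and
$m\in\{2,3\}$.
\item If $m\le N-k\lceil (n+2)/4\rceil$, then $m\in S(n)$.
\end{enumerate}
\end{theorem}

This is Theorem~1 of~\cite{GKLRS} with two necessary corrections. As in the restatement
in~\cite{flat}, we have dropped the condition $a+b\ge1$, which has no effect for $t\ge1$ but rules
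out $t=0$, the case $m=N$. We have also listed the two exceptions for $n=5$, for which no flat
maximal antichain exists (Remark~\ref{rem:five}).

For $l\ge1$ put
\[D_l=\{tl-x\,:\,t\in[0,l],\ x\in I(t)\},\qquad \theta_l=\binom{l+1}2-1 .\]
We derive Theorem~\ref{thm:main} from three propositions, in which $n\ge2$.

\begin{proposition}\label{prop:flat}
Let $l\in\{h,k\}$ and $n\ge l+3$. For every $d\in D_l$ there is a maximal antichain of size $N-d$ in
$B_n$ that lies in levels $l$ and $l+1$.
\end{proposition}

\begin{proposition}\label{prop:gaps}
If $m\in S(n)$ and $N-m<\theta_h$, then $N-m\in D_h\cup D_k$.
\end{proposition}

\begin{proposition}\label{prop:low}
We have $[1,N-\theta_h]\subseteq S(n)$.
\end{proposition}

The \emph{shadow} of a set $A$ is $\Delta A=\{A\setminus\{i\}:i\in A\}$, and the shadow of a family
is $\Delta\F=\bigcup_{A\in\F}\Delta A$. Besides Sperner's bound, we use two classical results
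without proof.
\begin{itemize}
\item \emph{Lov\'asz's form of the Kruskal--Katona theorem}~\cite[Problem~13.31]{Lovasz}. If $\F$ is
a family of $r$-sets and $\abs\F\ge\binom zr$ for a real number $z\ge r$, then
$\abs{\Delta\F}\ge\binom z{r-1}$.
\item \emph{The symmetric chain decomposition}~\cite{BTK}. The lattice $B_n$ can be partitioned into
chains, each of which consists of sets of sizes $j,j+1,\dots,n-j$ for some $j$.
\end{itemize}

\subsection*{Outline of the paper}
\begin{enumerate}
\item Section~\ref{sec:shadows} contains four lemmas about the sets $I(t)$ and shadows.
\item Section~\ref{sec:large} proves Propositions~\ref{prop:flat} and~\ref{prop:gaps} and
Theorem~\ref{thm:main}(i).
\item Section~\ref{sec:low} proves Proposition~\ref{prop:low} and Theorem~\ref{thm:main}(ii), and
Section~\ref{sec:open} states an open problem.
\end{enumerate}

Several ingredients are taken from~\cite{GKLRS} and proved again here: the interval in
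Lemma~\ref{lem:I}(iii), the bounds in Lemma~\ref{lem:overlap}(i), the use of Lov\'asz's theorem in
Lemma~\ref{lem:surplus}, the way of choosing between the two middle levels for odd $n$, and the
two-star graphs and greedy extension in Proposition~\ref{prop:flat}. The idea of combining coarse
steps with a fine correction, and special cases of Lemma~\ref{lem:join}, also appear there.

The savings come from four changes. An averaging argument, modeled on the vertex-deletion proof of
Mantel's theorem, handles families without a large clique. Lemma~\ref{lem:sum} replaces the gluing of
graphs. A single count replaces the compressions and the successive restrictions on the levels. Most
importantly, the coarse and the fine construction are placed in opposite halves of $B_n$, where they
can be chosen independently. This removes the need to check that many intervals of sizes overlap.

\section{Shadows of small families}\label{sec:shadows}

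We begin with the arithmetic. Since $c\le ab$ in the definition of $I(t)$, every element of $I(t)$
is at most $\binom t2$. For $t\le3$ we have $I(t)=[0,\binom t2]$, and so
\begin{equation}\label{eq:smallD}
D_1=\{0,1\},\qquad D_2=\{0\}\cup[2,4],\qquad D_3=\{0,3\}\cup[5,9].
\end{equation}

\begin{lemma}\label{lem:I}\hfill
\begin{enumerate}[(i)]
\item If $a\ge b\ge0$ and $a+b\le t$, then
$\left[\binom a2,\binom a2+\binom{b+1}2\right]\subseteq I(t)$.
\item For $t\ge0$, $\left[0,\lfloor t^2/4\rfloor\right]\subseteq I(t)$.
\item For $l\ge1$, $[\theta_l,l^2]\subseteq D_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The numbers $\binom{b'}2+c$ with $0\le c\le b'\le b$ fill $[0,\binom{b+1}2]$.

(ii) For $a\le t/2$, part (i) with $b=a$ gives $[\binom a2,\binom{a+1}2]\subseteq I(t)$. These
intervals cover $[0,\binom{\lceil t/2\rceil}2]$. The choice $a=\lceil t/2\rceil$,
$b=\lfloor t/2\rfloor$ covers the rest, because then $\binom a2+\binom{b+1}2=\lfloor t^2/4\rfloor$.

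(iii) By~\eqref{eq:smallD} we may assume $l\ge4$, so that $\theta_l>2l$. Write
$d\in[\theta_l,l^2]$ as $d=tl-x$ with $0\le x\le l-1$. Then $3\le t\le l$, and we need $x\in I(t)$.
If $2t\ge l+3$, then $x\le2t-4\le t^2/4$ and (ii) applies. If $2t\le l+2$, then
\[x\le tl-\theta_l=\tfrac12l(2t-l-1)+1\le t.\]
Now $[0,t]\subseteq I(t)$ holds by (ii) for $t\ge4$, and it was noted above for $t=3$.
\end{proof}

Let $\F$ be a family of $t$ nonempty finite sets, not necessarily of equal size. Its \emph{overlap}
is
\[\lambda(\F)=\sum_{A\in\F}\abs A-\abs{\Delta\F}.\]
Adding a new member $A$ increases the overlap by $\abs{\Delta A\cap\Delta\F}$. The shadows of two
distinct sets have at most one common element, so
\begin{equation}\label{eq:trivial}
0\le\lambda(\F)\le\binom t2 .
\end{equation}
A \emph{clique} is a subfamily of $\F$ that is contained in $\Delta C$ for some set $C$. Two members
have intersecting shadows exactly when they form a clique.

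\begin{lemma}\label{lem:overlap}
Let $a$ be the largest size of a clique in $\F$, and let $b=t-a$.
\begin{enumerate}[(i)]
\item We have $\binom a2\le\lambda(\F)\le\binom a2+\binom{b+1}2$.
\item If $a\le b$, then $\lambda(\F)\le\lfloor t^2/4\rfloor$.
\end{enumerate}
In particular, $\lambda(\F)\in I(t)$.
\end{lemma}

\begin{proof}
Let $\K=\F\cap\Delta C$ be a largest clique. Any two of its members share a shadow element and no
three do, so $\lambda(\K)=\binom a2$. Moreover,
\begin{equation}\label{eq:outside}
\abs{\Delta B\cap\Delta\K}\le1\qquad\text{for all }B\in\F\setminus\K .
\end{equation}
Indeed, if this intersection had two elements, then $B$ would be their union and would belong to
$\Delta C$. Add the members of $\F\setminus\K$ to $\K$ one at a time. The $j$-th of them increases
the overlap by at most $1+(j-1)$, and (i) follows.

We prove (ii) by induction on $t$. If $a\le1$, then $\lambda(\F)=0$. If $a=b$, then (i) gives
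$\lambda(\F)\le a^2=t^2/4$. So let $2\le a<b$. For $A\in\K$, let $e(A)$ be the number of sets in
$\Delta A$ that belong to $\Delta(\F\setminus\K)$ but not to $\Delta(\K\setminus\{A\})$. No set is
counted for two different $A$, so $\sum_{A\in\K}e(A)\le b$ by~\eqref{eq:outside}. Choose $A$ with
$e(A)\le b/a$. Then
\[\lambda(\F)-\lambda(\F\setminus\{A\})=a-1+e(A)\le a-1+\frac ba
=\frac t2-\frac{(a-2)(b-a)}{2a}\le\frac t2 .\]
Since $a\le(t-1)/2$, the induction hypothesis applies to $\F\setminus\{A\}$. Hence
$\lambda(\F)\le\lfloor(t-1)^2/4\rfloor+\lfloor t/2\rfloor=\lfloor t^2/4\rfloor$.

The last assertion follows from Lemma~\ref{lem:I}(i) if $a>b$, and from Lemma~\ref{lem:I}(ii) if
$a\le b$.
\end{proof}

The \emph{surplus} of $\F$ is $s(\F)=\abs{\Delta\F}-\abs\F$. If $\F$ consists of $t$ sets of size
$l+1$, then $s(\F)=tl-\lambda(\F)$. An antichain can deviate from a middle level both upward and
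downward, so we need to understand sums of two surpluses.

\begin{lemma}\label{lem:sum}
Let $n\ge2$. Let $\F_1$ consist of $t_1$ sets of size $k+1$, let $\F_2$ consist of $t_2$ sets of
size $h+1$, and put $t=t_1+t_2$. Then $s(\F_1)+s(\F_2)=tl-x$ for some $l\in\{h,k\}$ and $x\in I(t)$.
\end{lemma}

\begin{proof}
Place the two families on disjoint ground sets and let $\F$ be their union. Their shadows are
disjoint, so $\lambda(\F)=\lambda(\F_1)+\lambda(\F_2)$, and every clique lies in $\F_1$ or in
$\F_2$. If $h=k$, then $s(\F_1)+s(\F_2)=tk-\lambda(\F)$ and Lemma~\ref{lem:overlap} applies. If
$k=h+1$, then
\[s(\F_1)+s(\F_2)=tk-y=th-(y-t),\qquad\text{where } y=\lambda(\F)+t_2 ,\]
and we show that $y$ or $y-t$ lies in $I(t)$. Let $\K$ be a largest clique in $\F$, and put
$a=\abs\K$ and $b=t-a$. In each case we use Lemma~\ref{lem:overlap} and then Lemma~\ref{lem:I}.
\begin{description}
\item[Case 1] $a\le b$. With $q=\lfloor t^2/4\rfloor$ we have $0\le y\le q+t$. As $q\ge t-1$, one of
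$y$ and $y-t$ lies in $[0,q]\subseteq I(t)$.
\item[Case 2] $a>b$ and $\K\subseteq\F_1$. Apply Lemma~\ref{lem:overlap}(i) to $\F_1$
and~\eqref{eq:trivial} to $\F_2$. Since $(t_1-a)+t_2=b$, we get
\[0\le y-\binom a2\le\binom{t_1-a+1}2+\binom{t_2+1}2\le\binom{b+1}2,\]
so $y\in I(t)$.
\item[Case 3] $a>b$ and $\K\subseteq\F_2$. Here $t_1\le b$, and $\lambda(\F)=\binom a2+z$ with
$0\le z\le\binom{b+1}2$. If $z\ge t_1$, then $y-t=\binom a2+(z-t_1)\in I(t)$. If $z<t_1$, then
\[y=\binom{a+1}2+(b-t_1+z)\qquad\text{and}\qquad 0\le b-t_1+z\le b-1\le\binom b2,\]
so $y\in I(t)$ by Lemma~\ref{lem:I}(i) for the pair $(a+1,b-1)$.\qedhere
\end{description}
\end{proof}

The last lemma of this section shows that a small surplus forces a family to be small.

\begin{lemma}\label{lem:surplus}
Let $l\ge1$, and let $\F$ consist of $t\le\binom{2l}{l+1}$ sets of size $l+1$. Then
\[s(\F)\ge\min\{t(l+1)/2,\ \theta_l\}.\]
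\end{lemma}

\begin{proof}
By~\eqref{eq:trivial}, $s(\F)\ge t(2l+1-t)/2$. This is at least $t(l+1)/2$ for $t\le l$, and it
equals $\theta_l+1$ for $t=l+1$. For $t\ge l+2$, write $t=\binom z{l+1}$ with real $z$ satisfying
$l+2\le z\le2l$. Lov\'asz's theorem gives
\[s(\F)\ge P(z):=\binom zl-\binom z{l+1}=\frac{(2l+1-z)\,z(z-1)\cdots(z-l+1)}{(l+1)!}.\]
As $P(l+2)=\theta_l$, it suffices to show that $P(z)\ge P(l+2)$. If $l=2$, then $z=l+2$, so let
$l\ge3$. Between $l-1$ and $2l+1$ all linear factors of $P$ are positive, so $\log P$ is concave
there. Also $P(2l-1)=P(2l)$. Therefore $P$ is nondecreasing between $l+2$ and $2l-1$, and it is at
least $P(2l-1)$ between $2l-1$ and $2l$.
\end{proof}

\section{Maximal antichains near the Sperner bound}\label{sec:large}

We first explain how Theorem~\ref{thm:main}(i) follows from Propositions~\ref{prop:flat}
and~\ref{prop:gaps}. For $1\le m\le n$, note that
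\begin{equation}\label{eq:singletons}
\{\{1\},\dots,\{m-1\},\{m,\dots,n\}\}
\end{equation}
is a maximal antichain of size $m$, and that it is flat if $m=1$ or $m\ge n-1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The case $n=1$ is trivial, so let $n\ge2$. We have $\theta_{h+1}\le h^2+1$, as this is equivalent to
$(h-1)(h-2)\ge0$. Hence Lemma~\ref{lem:I}(iii) gives
\begin{equation}\label{eq:cover}
[\theta_h,k^2]\subseteq D_h\cup D_k .
\end{equation}
The numbers $tl-x$ allowed in the theorem are exactly the elements of $D_h\cup D_k$. Indeed, the
only extra choice of parameters is $l=h$, $t=k=h+1$. There $x\le\binom{h+1}2$, so
$\binom{h+1}2\le tl-x\le k^2$ and~\eqref{eq:cover} applies. The ``only if'' direction now follows
from Proposition~\ref{prop:gaps} and~\eqref{eq:cover}.

For $n\ge6$, Proposition~\ref{prop:flat} gives the ``if'' direction with flat antichains. Let
$n\le5$. A middle level has size $N$. For $m\le n$ we use~\eqref{eq:singletons}, which is flat in
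the range $m>N-k^2$ unless $n=5$ and $m\in\{2,3\}$. By~\eqref{eq:smallD}, the only required sizes
with $n<m<N$ are $m=6,7,8$ for $n=5$. They come from Proposition~\ref{prop:flat} with $l=2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
For $\F\subseteq\binom{[n]}{l+1}$, the antichain
$\F\cup\bigl(\binom{[n]}l\setminus\Delta\F\bigr)$ has size $N-s(\F)$. Every set of size at most $l$
is contained in one of its members. It is therefore maximal provided that
\begin{equation}\label{eq:maximal}
\Delta X\not\subseteq\Delta\F\qquad\text{for all }X\in\binom{[n]}{l+1}\setminus\F .
\end{equation}
Each member of $\F$ covers at most one of the $l+1$ sets in $\Delta X$, so~\eqref{eq:maximal} holds
whenever $\abs\F\le l$. Write $d=tl-x$ with $t\le l$ and $x=\binom a2+\binom b2+c$ as in the
definition of $I(t)$. It suffices to find $\F$ with $t$ members and overlap $x$.

For a triangle-free graph $G$ with vertices in $[l+3]$, let
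$\F(G)=\{[l+3]\setminus e:e\in E(G)\}$. Its shadow consists of the complements of the triples that
contain an edge. No triple contains three edges, so $\lambda(\F(G))$ is the number of pairs of
adjacent edges. Let $G$ consist of a star with $a$ edges and a star with $b$ edges, whose centers are
distinct and nonadjacent and have exactly $c$ common neighbors. This graph is bipartite. It has at
most $l+2$ vertices, $a+b$ edges, and $x$ pairs of adjacent edges. It remains to add $t-a-b$ members
without changing the overlap.
\begin{description}
\item[Case 1] $n\ge l+4$. Starting with $\F(G)$, add $(l+1)$-subsets of $[l+4]$ one at a time, each
with a shadow disjoint from the current shadow. At each step at most $l-1$ members are present, and
each of them excludes $1+3(l+1)$ sets. A choice remains, because
\[6\binom{l+4}3-6(l-1)(3l+4)=l(l-4)(l-5)+48>0 .\]
\item[Case 2] $n=l+3$. Then $l\le4$, since $n\ge2l-1$. Add $t-a-b$ isolated edges to $G$ and discard
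isolated vertices. The resulting graph has at most $2t$ vertices, and fewer if $x>0$. It fits into
$[l+3]$ unless $l=t=4$ and $x=0$, in which case $d=16$. For this value, let $G$ instead be a
$4$-cycle together with a disjoint edge. Then $s(\F(G))=5\cdot4-4=16$. Condition~\eqref{eq:maximal}
holds because no pair $[7]\setminus X$ meets all five edges.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gaps}]
Let $\A$ be a maximal antichain of size $N-d$, where $0\le d<\theta_h$. In particular $h\ge2$. Let
$\U$ be the family of $(k+1)$-sets contained in a member of $\A$, and let $\Lo$ be the family of
$(k-1)$-subsets of $[n]$ containing a member of $\A$. We first arrange that
\begin{equation}\label{eq:orientation}
\abs\Lo\le\binom{2h}{h+1}.
\end{equation}
For even $n$ this is automatic. For $n=2h+1$, let $\V$ be the family of $(h+1)$-sets contained in a
member of $\A$. Since $\A$ is an antichain, $\Delta\V$ and $\Lo$ are disjoint families of $h$-sets.
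If $\abs\V\ge\binom{2h}{h+1}$, then Lov\'asz's theorem gives
$\abs\Lo\le\binom{2h+1}h-\binom{2h}h=\binom{2h}{h+1}$. Otherwise, replace every member of $\A$ by its
complement. The new $\Lo$ consists of the complements of the sets in $\V$, so~\eqref{eq:orientation}
holds.

Let $\Lo'=\{[n]\setminus X:X\in\Lo\}$, a family of $(h+1)$-sets, and let
$\A_k=\A\cap\binom{[n]}k$. Since $\A$ is a maximal antichain, every $k$-set has exactly one of three
properties: it belongs to $\A$, it is a proper subset of a member, or it is a proper superset of a
member. Thus
\[N=\abs{\A_k}+\abs{\Delta\U}+\abs{\Delta\Lo'}.\]
In a symmetric chain decomposition, the members of $\A$ lie on different chains. The chain of a
member of size greater than $k$ meets $\U$, and the chain of a member of size less than $k$ meets
$\Lo$. Hence $\abs\A\le\abs{\A_k}+\abs\U+\abs\Lo$, and subtracting gives
\begin{equation}\label{eq:count}
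d\ge s(\U)+s(\Lo').
\end{equation}

Lemma~\ref{lem:surplus} applies to $\U$ with $l=k$ because $n\le2k$, and to $\Lo'$ with $l=h$
by~\eqref{eq:orientation}. It shows that both surpluses are nonnegative, so by~\eqref{eq:count} both
are less than $\theta_h\le\theta_k$. With $t=\abs\U+\abs\Lo$, the lemma then yields
\[\frac{t(h+1)}2\le d<\frac{h(h+1)}2,\]
so $t<h$. A member of $\A$ of size at least $k+2$ would force $\abs\U\ge k+2$, and one of size at
most $k-2$ would force $\abs\Lo\ge h+2$. Consequently $\A=\U\cup\A_k\cup\Lo$,
and~\eqref{eq:count} is an equality. By Lemma~\ref{lem:sum}, $d=tl-x$ with $l\in\{h,k\}$ and
$x\in I(t)$. Since $t<l$, we have $d\in D_l$.
\end{proof}

\begin{remark}\label{rem:five}
No flat maximal antichain in $B_5$ has size $2$ or $3$. After taking complements if necessary, such
an antichain lies in levels $j$ and $j+1$ with $j\le2$. If $j=0$, its size is $1$ or $5$. If $j=1$
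and it omits $i$ singletons, then it contains all pairs of these $i$ points, so its size is
$5-i+\binom i2\ge4$. If $j=2$, then each of the ten pairs is contained in a member, and this takes
at least four members.
\end{remark}

\section{The sizes below the gaps}\label{sec:low}

Theorem~\ref{thm:main}(ii) is vacuous for $n=1$. For $n\ge2$ it follows from
Proposition~\ref{prop:low}, because
\[k\left\lceil\frac{n+2}4\right\rceil\ge\frac{h(h+1)}2>\theta_h .\]
So it remains to prove that proposition.

\subsection{Joining two antichains}
For families $\A$ and $\B$ in $B_{n-1}$, put
\[\A*\B=\A\cup\{B\cup\{n\}:B\in\B\}.\]

\begin{lemma}\label{lem:join}
Let $\A$ and $\B$ be maximal antichains in $B_{n-1}$ such that no member of $\A$ is a subset of a
member of $\B$. Then $\A*\B$ is a maximal antichain in $B_n$ of size $\abs\A+\abs\B$.
\end{lemma}

\begin{proof}
The hypothesis rules out inclusions between the two parts. A set that avoids $n$ is comparable with
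a member of the first part, and a set that contains $n$ is comparable with a member of the second.
\end{proof}

We may take $\B=\{\emptyset\}$ whenever $\A\ne\{\emptyset\}$. As the size $1$ is also attained by
$\A=\{[n-1]\}$, we obtain
\begin{equation}\label{eq:plusone}
m\in S(n-1)\implies m+1\in S(n)\qquad(n\ge2).
\end{equation}
The same operation gives antichains of approximately prescribed size that do not go above a given
level.

\begin{lemma}\label{lem:coarse}
Let $n\ge2$, $0\le j\le n$ and $1\le y\le\binom nj$. Then $B_n$ has a maximal antichain whose size
lies in $[y,y+n-2]$ and whose members have at most $j$ elements.
\end{lemma}

\begin{proof}
For $y=1$ take $\{\emptyset\}$. Otherwise $1\le j\le n-1$, and for $2\le y\le n$ we take the $n$
singletons. This settles $n=2$, and we continue by induction on $n$, assuming $y>n\ge3$.

If $y\le\binom{n-1}j$, let $\A$ be an antichain for the parameters $(n-1,j,y-1)$. It has more than
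one member, and we take $\A*\{\emptyset\}$. If $y>\binom{n-1}j$, then
$y'=y-\binom{n-1}j$ lies in $[1,\binom{n-1}{j-1}]$. Let $\B$ be an antichain for the parameters
$(n-1,j-1,y')$, and take $\binom{[n-1]}j*\B$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
For $2\le n\le4$ we need the sizes in $[1,n]$, which are given by~\eqref{eq:singletons}. For $n=5$
we need $[1,8]$, and we use~\eqref{eq:singletons} and Proposition~\ref{prop:flat} with $l=2$. For
$n=6$ we need $[1,15]$. Here~\eqref{eq:singletons} and~\eqref{eq:plusone} give $[1,9]$, the
antichain $\binom{[5]}4*\binom{[5]}1$ has size $10$, and Proposition~\ref{prop:flat} gives $[11,15]$.

Now let $n\ge7$ and $2\le m\le N-\theta_h$, the case $m=1$ being trivial. Since
$h=\lceil(n-1)/2\rceil$, the number $N'=\binom{n-1}h$ is the size of a middle level of $B_{n-1}$. If
$m\le N'-\theta_h$, then $m-1\in S(n-1)$ by induction, as
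$\theta_{\lfloor(n-1)/2\rfloor}\le\theta_h$. Then $m\in S(n)$ by~\eqref{eq:plusone}.

Otherwise $y=m-N'+\theta_h$ satisfies
\[1\le y\le N-N'=\binom{n-1}{h-1}.\]
By Lemma~\ref{lem:coarse}, $B_{n-1}$ has a maximal antichain $\B$ whose members have at most $h-1$
elements and whose size is $y+r$, where $0\le r\le n-3\le2h-2$. Since
\[h^2-\theta_h-(2h-2)=\tfrac12(h-2)(h-3)\ge0,\]
Lemma~\ref{lem:I}(iii) gives $\theta_h+r\in D_h$. As $n-1\ge h+3$, Proposition~\ref{prop:flat}
provides a maximal antichain $\A$ of size $N'-\theta_h-r$ in levels $h$ and $h+1$ of $B_{n-1}$.
Every member of $\A$ has more elements than every member of $\B$. By Lemma~\ref{lem:join}, $\A*\B$ is
a maximal antichain in $B_n$, and its size is
\[(N'-\theta_h-r)+(y+r)=m.\qedhere\]
\end{proof}

\section{An open problem}\label{sec:open}

The antichains built in Section~\ref{sec:low} may use many levels. Our argument therefore does not
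recover the later result of~\cite{flat}, that every $m$ with
$\binom n2-\lfloor(n+1)^2/8\rfloor\le m\le N-k\lceil(k+1)/2\rceil$ is the size of a flat maximal
antichain.

\begin{problem}
Can the two parts of the construction in Section~\ref{sec:low} be kept independent inside two
consecutive levels, so as to give a comparably short proof of that result?
\end{problem}

\end{document}
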